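\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\slf}{\mathfrak{sl}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\OCat}{\mathcal{O}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\wc}{\mathfrak{wc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\hgt}{\operatorname{ht}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\title[Supports via the Pieri rule]{Supports in cyclotomic Cherednik categories $\mathcal{O}$ via the Pieri rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
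We give a short proof of Losev's description of the supports of simple modules
over the rational Cherednik algebras of $G(\ell,1,n)$. The Heisenberg crystal is
computed in all chambers at once, from the Pieri rule and a count. No wall-crossing
functors are used: the properties of the wall-crossing bijections follow combinatorially.
\end{abstract}
\maketitle

\section{Introduction}
Let $W=G(\ell,1,n)$ act on $\h=\C^n$, and let $H_c$ be its rational Cherednik algebra.
The simple objects $L(\lambda)$ of its category $\OCat$ are labelled by the set
$\Part_\ell(n)$ of $\ell$-multipartitions of $n$. Each is finitely generated over $\C[\h]$
and so has a support in $\h$. Losev \cite{L} determined this support in terms of $\lambda$ and $c$,
and thereby classified the finite dimensional simple modules. We give a simpler proof of his result.

We keep the conventions of \cite{L}. Thus $c=(\kappa,s_1,\ldots,s_\ell)$,
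$h_j=\kappa s_j-j/\ell$, and $\Part_\ell=\bigsqcup_n\Part_\ell(n)$. Unless stated otherwise,
$\ell\geqslant 2$ and $\kappa$ is a negative rational number with denominator $e\geqslant 1$.
The remaining cases are known or follow by symmetry, see Section \ref{SS_summary}.

\subsection{Known results}
The support of $L(\lambda)$ has the form $W\Gamma_{p,q}$, where a point of $\Gamma_{p,q}$ has $p$
free coordinates, $q$ groups of $e$ equal coordinates, and zeros elsewhere
\cite[Section 3.8]{BE}, \cite[Section 3.10]{SV}. For $e=1$ one takes $p=0$.
Write $p(\lambda),q(\lambda)$ for these numbers. By \cite{L1}, $p(\lambda)$ is the depth
of $\lambda$ in an explicit Kac--Moody crystal. We call $\lambda$ {\it singular} if $p(\lambda)=0$.

It remains to find $q(\lambda)$. The main case is when all $e\kappa s_j$ are integers.
There Shan and Vasserot \cite{SV} attach a label $\tilde a_\mu\xi$ to each finite dimensional $L(\xi)$
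and each partition $\mu$, by taking the head of an induced module. Losev assembles these labels into an
$\slf_\infty$-crystal, the {\it Heisenberg crystal}, whose depth function is $q$.
He computes it in asymptotic chambers and moves it to the other chambers by wall-crossing.
The second step occupies most of \cite{L}. It needs Harish-Chandra bimodules, the perverse derived
equivalences of \cite{L3}, their compatibility with restriction, and a degeneration argument.

Jacon and Lecouvey \cite{JL2} later identified the wall-crossing bijections with combinatorial
$R$-matrices. Gerber \cite{G1,G2} and Gerber and Norton \cite{GN} found direct rules for the crystal.
These rules are linked to modules through Losev's theorem, see \cite[Theorem 7.6]{G1},
and we know of no earlier proof that avoids wall-crossing functors.

\subsection{Main results}\label{SS_main}
The box in column $x$ and row $y$ of $\lambda^{(j)}$ lies on the {\it diagonal} $(a,j)$, where $a=x-y$.
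To this diagonal and its boxes we assign
$$\text{the {\it residue} }\ \kappa(a+s_j)\in\C/\Z,\qquad
\text{the {\it height} }\ a+\theta_j,\quad\text{where }\theta_j=\operatorname{Re}(h_j/\kappa).$$
Diagonals of the same residue have distinct heights. The residues fill a number $k$ of cosets of
$\frac1e\Z/\Z$, which we call {\it classes}. The main case above is $k=1$, up to a common shift of the $s_j$.

For every $j$ and every $x\geqslant1$, put a {\it bead} on the diagonal of the first box of column $x$ that
is not in $\lambda^{(j)}$. Fix a class $\alpha$ and a residue $z\in\alpha$. For $r\geqslant1$ and $i\in\Z$ set
$$T(r,i)=i+\big(\text{height of the $r$th lowest bead of residue }z-\kappa i\big).$$
We view $T$ as a tableau with rows $r$ and columns $i$. Its columns increase strictly, and $T(r,i+e)=T(r,i)+e$.
We will see that $\lambda$ is singular exactly when, for every class, the rows increase weakly. For such $\lambda$ put
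$$d^\alpha_r(\lambda)=\max\{d\geqslant0\mid T(r,i+d)<T(r+1,i)\text{ for all }i\},$$
and let $S^\alpha_r\lambda$ be the multipartition obtained by sliding the first $r$ rows of $T$ one step to the right.
If $k=1$, we drop $\alpha$ and write $S_\mu=S_{\mu_1}S_{\mu_2}\cdots$ for a partition $\mu$.

\begin{Thm}\label{Thm:main}
\begin{enumerate}
\item The function $q$ is constant on the components of the Kac--Moody crystal. For singular $\lambda$,
$$q(\lambda)=\sum_\alpha\sum_{r\geqslant1}r\,d_r^\alpha(\lambda).$$
\item Let $k=1$. Then $\tilde a_\mu\xi=S_\mu\xi$ for every finite dimensional $L(\xi)$ and every partition $\mu$.
These labels define a level $1$ $\slf_\infty$-crystal on $\Part_\ell$ that commutes with the $\hat\slf_e$-crystal.
Its creation operators add $e$ boxes, and the depth of $\lambda$ in it is $q(\lambda)$.
\end{enumerate}
\end{Thm}

The two propositions that make up the main result of \cite{L} are consequences.

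\begin{Prop}\label{Prop:asymp}
Let $k=1$, and suppose $s_j<s_{j'}-N$ for all $j'\neq j$. If $\lambda$ is singular and $|\lambda|\leqslant N$,
then $\lambda^{(j)}=e\mu$ for a partition $\mu$, and $\lambda=\tilde a_\mu\xi$, where $\xi$ is $\lambda$ with its $j$th
component emptied. Hence $q(\lambda)=|\mu|$. The annihilation operator $\tilde e^\infty_t$
removes a box of content $t$ from $\mu$, and gives $0$ if no such box is removable.
\end{Prop}

Two parameters have {\it integral difference} if their values of $\kappa$ and of all $h_j-h_{j'}$ differ by integers.
For such a family of parameters the {\it walls} are $\kappa=0$ and the hyperplanes
\begin{equation}\label{eq:wall}
h_{j'}-h_j=\kappa m,\qquad\text{where }j\neq j',\ m\in\Z,\ \kappa(s_{j'}-s_j-m)\in\Z.
\end{equation}
For a given $n$, the {\it chambers} are cut out by $\kappa=0$ and the walls with $|m|<n$.
Let $\wc_m:\Part_2\to\Part_2$ be Losev's combinatorial bijection, recalled in Section \ref{SS_wc}.

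\begin{Prop}\label{Prop:wc}
Let $k=1$. Suppose $c,c'$ have integral difference and lie in chambers separated only by the wall
(\ref{eq:wall}), with $h_{j'}-h_j>\kappa m$ at $c$. Apply $\wc_m$ to $(\lambda^{(j)},\lambda^{(j')})$ and keep
the other components. On multipartitions of size at most $n$, this bijection preserves size and intertwines the
annihilation operators of both crystals for $c$ with those for $c'$. In particular, it preserves supports.
If $c,c'$ lie in the same chamber, the identity map has these properties.
\end{Prop}

The theorem rests on one observation, Lemma \ref{Lem:key}. Among all ways to add to a singular $\lambda$ a horizontal strip with $r$
boxes of each residue, the lowest is $S_r\lambda$. So $\Delta(S_r\lambda)$ is a quotient of an induced
standard module. This bounds $q$ from below, and a count turns the bound into an equality.

Several ingredients come from earlier work. Playing a smallest standard module against a count is Losev's method in the
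asymptotic chamber; our point is that it works in every chamber once one projects to a block.
Strips with prescribed residues are familiar from the Hall algebra action of \cite{VV}.
Up to transposition, the rows of $T$ are the periods of \cite{JL1}, and the rule in Theorem \ref{Thm:main}(2) is that of \cite{G2,GN}.
In level-rank dual form, the slides come from Tingley's tightening operators \cite{T}.
We use no result of \cite{L}. We also make no claim about the derived equivalences from which the bijections arise there.

\subsection{Other results}
The wall $\kappa=0$ is treated in Proposition \ref{Prop:kappa0}. As in \cite{L}, crossing it involves the
Mullineux involution and transposes $\mu$.

\subsection{Content}
Section \ref{S_O} lists the results we quote. Section \ref{S_tab} has two elementary lemmas on tableaux.
Section \ref{S_proofs} proves the statements above. The appendix proves Proposition \ref{Prop:SV}, a result of \cite{SV}, for all
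our parameters. It is needed only outside the hypotheses of that paper.

\section{Cyclotomic categories $\OCat$}\label{S_O}
\subsection{Standard modules and blocks}\label{SS_hw}
The Euler element acts on the lowest weight space of the standard module $\Delta(\lambda)$ by
\begin{equation}\label{eq:c}
\ell\sum_{(x,y,j)\in\lambda}\big(\kappa(x-y)+h_j\big)
\end{equation}
plus a constant depending only on $c$ and $n$. Let $\hgt\lambda$ be the sum of the heights of the boxes of $\lambda$.
Since $\kappa<0$, the highest weight structure of \cite{GGOR} gives two facts. The composition factors $L(\nu)\neq L(\lambda)$
of $\Delta(\lambda)$ have $\hgt\nu<\hgt\lambda$. Also, $\Ext^1(\Delta(\nu),\Delta(\lambda))\neq0$ implies $\hgt\nu<\hgt\lambda$.
Consequently a standardly filtered module surjects onto any of its standard subquotients of minimal height.

The category $\OCat$ is a direct sum of subcategories indexed by multisets of residues, and $\Delta(\lambda)$ lies in
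the summand given by the residues of its boxes \cite{LM}, \cite[Section 4.2]{S}.

\subsection{Induction and restriction}\label{SS_ind}
For a parabolic subgroup $W'\subset W$ there are exact functors $\Ind_{W'}^W$ and $\Res^W_{W'}$ \cite{BE}.
They are transitive and biadjoint \cite{S,L2}. They preserve standardly filtered modules \cite[Proposition 1.9]{S}, and
they act on classes of standard modules as induction and restriction for groups.

The support of $\Res^W_{W'}M$ is the transversal slice to the support of $M$ at a point with stabilizer $W'$.
If a simple module $L'$ for $W'$ has support given by a parabolic subgroup $W_1\subset W'$, then $\Ind L'$ has support
$W\h^{W_1}$. See \cite[Propositions 2.2 and 2.7]{SV}. Every simple quotient $L$ of $\Ind L'$ then has support
$W\h^{W_1}$ as well, because $L'\subset\Res L$ forces $\Res^W_{W_1}L\neq0$.

\subsection{The Kac--Moody crystal}\label{SS_crystal}
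Let $e>1$. To form the {\it $z$-signature} of $\lambda$, list its addable ($+$) and removable ($-$) boxes of residue $z$
by decreasing height. Cancel adjacent pairs $-+$ as long as possible. Then $\tilde e_z$ removes the box of the leftmost remaining $-$, and
$\tilde f_z$ adds the box of the rightmost remaining $+$.

By \cite[Theorem 5.1, Section 5.5]{L1}, $L(\tilde f_z\lambda)$ is a quotient of the module induced from $L(\lambda)$,
and $p(\lambda)$ is the depth of $\lambda$ in this crystal. By Section \ref{SS_ind}, $q(\tilde f_z\lambda)=q(\lambda)$.
Each component is the crystal of an irreducible highest weight module for a sum of $k$ copies of $\hat\slf_e$
\cite[Theorem 6.3]{S}. For $e=1$ there are no operators and every $\lambda$ is singular.

\subsection{Heisenberg functors}\label{SS_Heis}
Write $\Delta^A,L^A$ for the standard and simple modules of symmetric groups. For $\Sym_{eq}$, the modules with the minimal
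support, the one given by $\Sym_e^q$, form a semisimple category. Its simple objects are the $L^A(e\mu)$ with $|\mu|=q$
\cite[Theorems 1.6 and 1.8]{W}. (For $e=1$ this is the whole category.) In particular, $L^A(e)$ is the only finite dimensional simple module for $\Sym_e$.
Put $A_\mu M=\Ind(M\boxtimes L^A(e\mu))$.

\begin{Prop}\label{Prop:SV}
Let $L(\xi)$ be finite dimensional.
\begin{enumerate}
\item The module $\Ind(L(\xi)\boxtimes L^A(e)^{\boxtimes q})$ has at most $|\Part_k(q)|$ simple quotients up to isomorphism.
\item If $k=1$, all simple quotients of $A_\mu L(\xi)$ are isomorphic.
\end{enumerate}
\end{Prop}

By definition, $\tilde a_\mu\xi$ is the label of the quotient in (2). For $\kappa=-1/e$, $e>2$ and $s_j\in\Z$,
part (2) is in \cite[Section 5.6]{SV}. It implies (1), since the module in (1) is a direct sum of modules $A_\mu L(\xi)$.
The general case is proved in the appendix. The proposition gives no information about the labels of the quotients.

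\section{Tableaux}\label{S_tab}
Adding a box on the diagonal $(a,j)$ moves a bead from $(a,j)$ down to $(a-1,j)$. In the tableau, an entry
passes from a column $i$ to the column $i+1$ and keeps its value. Adding several boxes in distinct columns of $\lambda$ is the same as
moving several beads one step down so that no two beads end on the same diagonal. Each new box has the residue and height that
its bead had before the move.

\begin{Lem}\label{Lem:sing}
A multipartition is singular if and only if $T(r,i)\leqslant T(r,i+1)$ for all $r,i$ and all classes.
\end{Lem}
\begin{proof}
For $e=1$ both conditions always hold. Let $e>1$. The addable boxes of residue $z-\kappa i$ correspond to the values that occur in column $i$ but not in
column $i+1$. The removable ones correspond to the values in column $i+1$ but not in column $i$. They are listed in decreasing order.
So every $-$ cancels if and only if, for each $u$, column $i$ has at least as many entries $\leqslant u$ as column $i+1$.
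This is the stated condition.
\end{proof}

Call a singular $\lambda$ {\it tight} if all $d_r^\alpha(\lambda)$ vanish.

\begin{Lem}\label{Lem:slide}
Let $\lambda$ be singular.
\begin{enumerate}
\item $S_r^\alpha\lambda$ is a well-defined singular multipartition. It is obtained by moving the $r$ lowest beads of each residue in $\alpha$ one step down.
\item The operators $S_r^\alpha$ commute. One can write $\lambda=\prod_{\alpha,r}(S_r^\alpha)^{d_r^\alpha}\xi$ with $\xi$ tight in exactly one way,
and then $d_r^\alpha=d_r^\alpha(\lambda)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Moving these beads replaces $T(t,i)$ by $T(t,i-1)$ for $t\leqslant r$. Since $T(r,i-1)\leqslant T(r,i)<T(r+1,i)$,
the columns still increase strictly, so no beads collide. The rows still increase weakly. This proves (1).

Slides clearly commute and are injective. The operator $S_r^\alpha$ raises $d_r^\alpha$ by one and fixes the other $d$'s. If $d^\alpha_r(\lambda)>0$, then sliding the first $r$
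rows to the left also keeps the columns strictly increasing. Hence $\lambda=S_r^\alpha\nu$ for a singular $\nu$ of size $|\lambda|-er$.
Induction on $|\lambda|$ gives (2).
\end{proof}

\section{Proofs of the main results}\label{S_proofs}
\subsection{Supports}
\begin{Lem}\label{Lem:key}
If $\lambda$ is singular, then $\Delta(S^\alpha_r\lambda)$ is a quotient of $\Ind(\Delta(\lambda)\boxtimes\Delta^A(er))$.
\end{Lem}
\begin{proof}
The induced module is standardly filtered. By the Pieri rule its subquotients are the $\Delta(\nu)$, where $\nu$ is obtained from
$\lambda$ by adding $er$ boxes in distinct columns. Take the direct summand in which the new boxes have each residue in $\alpha$ exactly $r$ times.
Every $\nu$ in this summand arises by moving $r$ beads of each such residue, and $\hgt\nu-\hgt\lambda$ is the sum of the heights of those beads.
No choice gives a smaller sum than the $r$ lowest beads of each residue. By Lemma \ref{Lem:slide}(1) this choice is allowed and gives $S_r^\alpha\lambda$.
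Now apply Section \ref{SS_hw}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}(1)]
The first claim was noted in Section \ref{SS_crystal}. For singular $\lambda$, write
$\lambda=S^{\alpha_1}_{r_1}\cdots S^{\alpha_t}_{r_t}\xi$ with $\xi$ tight, and put $\bar q(\lambda)=r_1+\ldots+r_t$.
By Lemma \ref{Lem:slide}(2) we must show $q=\bar q$.

Induction is exact and transitive, so Lemma \ref{Lem:key} gives a surjection
\begin{equation}\label{eq:surj}
\Ind\big(\Delta(\xi)\boxtimes\Delta^A(er_1)\boxtimes\cdots\boxtimes\Delta^A(er_t)\big)\twoheadrightarrow L(\lambda).
\end{equation}
By adjunction, $L(\lambda)$ has nonzero restriction to $G(\ell,1,|\xi|)\times\prod_i\Sym_{er_i}$.
So its support contains a point with $e\bar q(\lambda)$ nonzero coordinates. This support is $W\Gamma_{0,q(\lambda)}$, hence
$q(\lambda)\geqslant\bar q(\lambda)$.

We prove equality by induction on $n=|\lambda|$. In sizes below $n$, the finite dimensional simple modules are then those with tight labels.
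Let $\lambda$ be singular of size $n$ with $q(\lambda)=q\geqslant1$. The restriction of $L(\lambda)$ to $G(\ell,1,n-eq)\times\Sym_e^q$
is nonzero and finite dimensional. So it has a submodule $L(\eta)\boxtimes L^A(e)^{\boxtimes q}$ with $\eta$ tight, and $L(\lambda)$ is a quotient of the module induced from it.
By Proposition \ref{Prop:SV}(1), the number of such $\lambda$ is at most
$$|\Part_k(q)|\cdot\#\{\text{tight multipartitions of }n-eq\}.$$
By Lemma \ref{Lem:slide}(2), this is exactly the number of singular $\lambda$ of size $n$ with $\bar q(\lambda)=q$.
Therefore $\sum q(\lambda)\leqslant\sum\bar q(\lambda)$, where both sums run over the singular $\lambda$ of size $n$.
Since $q\geqslant\bar q$ termwise, $q=\bar q$.
\end{proof}

\subsection{The Heisenberg crystal}
From here until Section \ref{SS_summary} we assume $k=1$.

\begin{proof}[Proof of Theorem \ref{Thm:main}(2)]
Fix $n$ and $q$. Consider the finite set of pairs $(\mu,\xi)$ with $|\mu|=q$ and $\xi$ tight of size $n-eq$.
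Take such a pair and put $\lambda=S_\mu\xi$. By part (1), $L(\lambda)$ has support $W\Gamma_{0,q}$.
So its restriction to $G(\ell,1,n-eq)\times\Sym_{eq}$ is supported at $0$ in the first factor and has minimal support in the second.
By Section \ref{SS_Heis},
$$\Res L(\lambda)=\bigoplus_{|\nu|=q}N_\nu\boxtimes L^A(e\nu),\qquad\dim N_\nu<\infty.$$

Let $M$ be the module for $\Sym_{eq}$ induced from $\boxtimes_i\Delta^A(e\mu_i)$. By Young's rule, it is filtered by modules $\Delta^A(\rho)$
with $\rho\trianglerighteq e\mu$ in the dominance order. By (\ref{eq:surj}) and adjunction, there is $\nu$ with
$$\Hom(M,L^A(e\nu))\neq0,\qquad\Hom(\Delta(\xi),N_\nu)\neq0.$$
The first condition gives $\nu\trianglerighteq\mu$. The second gives a simple submodule $L(\eta)\subset N_\nu$ that is a composition factor of $\Delta(\xi)$.
Thus $\eta$ is tight, and either $\eta=\xi$ or $\hgt\eta<\hgt\xi$. Since $L(\eta)\boxtimes L^A(e\nu)\subset\Res L(\lambda)$, adjunction gives $\lambda=\tilde a_\nu\eta$.

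Choose such a pair $(\nu,\eta)$ for each $(\mu,\xi)$. The resulting map is injective, because $(\nu,\eta)$ determines $\lambda$ and $\lambda$ determines $(\mu,\xi)$.
It is therefore a permutation of a finite partially ordered set that moves every element weakly upwards. So it is the identity, and $S_\mu\xi=\tilde a_\mu\xi$.

By Lemma \ref{Lem:slide}(2), every singular multipartition is now $\tilde a_\mu\xi$ for a unique pair $(\mu,\xi)$. Let the operators of $\slf_\infty$
act by removing or adding a box of given content in $\mu$. As $\mu$ varies, the vertices $S_\mu\xi$ have the same $\hat\slf_e$-weight modulo the null root.
Their components in the $\hat\slf_e$-crystal are therefore isomorphic in a unique way. These isomorphisms extend the operators to all of $\Part_\ell$, so that the two
crystals commute. This is the Heisenberg crystal as defined in \cite{L}. Its creation operators add $e$ boxes, and on the component of $S_\mu\xi$ its depth is $|\mu|=q$.
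\end{proof}

\subsection{Asymptotic chambers}
\begin{proof}[Proof of Proposition \ref{Prop:asymp}]
If two diagonals of equal residue have different shifted contents $a+s_j$, then these differ by at least $1/|\kappa|$, so the heights compare in the same way.
The hypotheses thus place every removable box of $\lambda^{(j)}$ below every addable box of the same residue in the other components.
Hence it must cancel against a lower addable box of $\lambda^{(j)}$. Working up from the last row, the only one available is always the addable box in the next row.
So $e$ divides all differences of consecutive parts, and $\lambda^{(j)}=e\mu$. (For $e=1$ there is nothing to prove.)

Next let $\nu$ be any multipartition with $\nu^{(j)}$ divisible by $e$ and $|\nu|+er\leqslant N$. The beads of the first $er$ columns of $\nu^{(j)}$
have shifted content less than $s_j+er$. The beads of the other components have shifted content greater than $s_j+N-|\nu|\geqslant s_j+er$.
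The former beads come in $r$ runs of $e$ consecutive diagonals, so they are the $r$ lowest beads of each residue. Moving them down inserts a part $er$ into $\nu^{(j)}$,
and slides the first $r$ rows of the tableau. By Lemma \ref{Lem:sing}, the result is singular if and only if $\nu$ is, and then it equals $S_r\nu$.

Removing the parts of $\lambda^{(j)}$ one at a time, we find that $\xi$ is singular and $\lambda=S_\mu\xi$.
Moreover $\xi$ is tight, since $\xi=S_r\nu$ would force $\xi^{(j)}\neq\varnothing$. The same computation gives $S_{\mu'}\xi$ for $|\mu'|\leqslant|\mu|$.
Now apply Theorem \ref{Thm:main}.
\end{proof}

\subsection{Wall-crossing bijections}\label{SS_wc}
Give the diagonal $a$ of the first partition of a bipartition the {\it label} $a$, and the diagonal $a$ of the second the label $a+m$.
Apply the signature rule to the (at most two) addable or removable boxes with label $a$. This defines operators $\mathsf e_a,\mathsf f_a$.
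Listing the first partition first gives an $\slf_\infty$-crystal $\B_1$ on $\Part_2$, and listing it last gives $\B_2$.

These are the tensor products of two fundamental crystals in the two orders, so they are isomorphic. The highest weight vertices of $\B_1$ are the empty bipartition and
the pairs $(\rho,\varnothing)$, where $\rho$ is a rectangle whose removable box has content $m$. Their sizes are distinct, so the isomorphism $\B_1\to\B_2$ is unique.
This is $\wc_m$. It preserves weights, that is, the number of boxes with each label. Hence it preserves the number of beads with each label.

A removable box in one partition can share its label with an addable or removable box in the other only if the total size exceeds $|m|$.
So in sizes at most $|m|$ the operators $\mathsf e_a$ of $\B_1$ and $\B_2$ agree, and the only highest weight vertex is empty. Thus $\wc_m$ is the identity in these sizes.

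Parameters with integral difference give the same residues, after a common shift of the $s_j$. Only $\theta=(\theta_1,\ldots,\theta_\ell)$ changes.
The operators $\tilde e_z$ and $S_r$ depend only on the order by height of the diagonals of each residue. So they are defined, and locally constant, for all
$\theta\in\R^\ell$ off the walls $\theta_{j'}-\theta_j=m$ given by (\ref{eq:wall}).

Take $\theta,\theta'$ close to a generic point of one wall, with $\theta_{j'}-\theta_j<m<\theta'_{j'}-\theta'_j$.
The diagonals $(a,j)$ and $(a-m,j')$, both with label $a$, are then neighbours in the order on their residue. Passing from $\theta$ to $\theta'$ swaps each such pair and changes nothing else.
On the components $j,j'$, the order at $\theta$ is that of $\B_1$ and the order at $\theta'$ is that of $\B_2$.
Let $R$ apply $\wc_m$ to these two components.

\begin{Lem}\label{Lem:R}
The map $R$ intertwines the operators $\tilde e_z$ and $S_r$ for $\theta$ with those for $\theta'$.
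\end{Lem}
\begin{proof}
For $\tilde e_z$ we argue as in \cite{JL2}. The signs with a given label are adjacent in the $z$-signature, so we may cancel within each label first.
What remains of each label is preserved by the crystal isomorphism $\wc_m$. Hence $\tilde e_z$ either removes the same box from another component of $\lambda$ and of $R\lambda$, or acts on both
by the same $\mathsf e_a$, or kills both. In particular, $R$ preserves singularity.

Let $\lambda$ be singular. Call a bead {\it active} if it is among the $r$ lowest of its residue, and let $n_a$ be the number of active beads with label $a$.
Since $R$ preserves the number of beads with each label, the numbers $n_a$ and the active beads in the other components are the same for $(\lambda,\theta)$ and $(R\lambda,\theta')$.
It therefore suffices to show, on either side of the wall, that $S_r$ acts on the components $j,j'$ by
$$\cdots\mathsf f_{a+1}^{\,n_{a+1}}\,\mathsf f_a^{\,n_a}\,\mathsf f_{a-1}^{\,n_{a-1}}\cdots.$$

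Suppose the active beads with labels less than $a$ have been moved, and $n_a>0$. Then only inactive beads have label $a-1$.
The label $a$ corresponds to two neighbouring values $u<u'$ in some column $i$ of $T$, and the label $a-1$ corresponds to the same values in column $i+1$.
An inactive bead with label $a-1$ is an entry $T(t,i+1)\in\{u,u'\}$ with $t>r$. As $n_a>0$,
$$u\leqslant T(r,i)<T(t,i)\leqslant T(t,i+1)\leqslant u'.$$
So $T(t,i)=T(t,i+1)=u'$. That is, such a bead has another inactive bead one step above it in the same component.
It follows that the signature for the label $a$ contains no $-$, and that each active bead contributes a $+$. Active beads are lower than inactive ones, so their signs come last.
Thus $\mathsf f_a^{\,n_a}$ moves exactly the active beads with label $a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:wc}]
Join the points $\theta$ of $c$ and $c'$ by a generic path that crosses each separating wall once and crosses no other wall.
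Compose the corresponding maps $R$. By Lemma \ref{Lem:R}, the composition intertwines the Kac--Moody crystals and the slides.
By Theorem \ref{Thm:main}(2), it intertwines the Heisenberg crystals. So it preserves the two depths $p$ and $q$.
In sizes at most $n$, the walls with $|m|\geqslant n$ contribute the identity, which leaves the stated map.
\end{proof}

\subsection{Positive $\kappa$ and the wall $\kappa=0$}\label{SS_kappa0}
Twisting by the sign character of $\Sym_n$ replaces $(\kappa,s_1,\ldots,s_\ell)$ by $(-\kappa,-s_1,\ldots,-s_\ell)$ and $L(\lambda)$ by $L(\lambda^t)$,
where each component is transposed. It preserves supports, residues and the $h_j$. It also transports both crystals to $\kappa>0$.
By uniqueness, transposition conjugates $\wc_m$ to $\wc_{-m}$. Hence Proposition \ref{Prop:wc} holds for $\kappa>0$ too.

Write a partition as $e\mu+\nu$, where consecutive parts of $\nu$ differ by less than $e$. Put
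$$w(e\mu+\nu)=(e\mu^t+\mathsf M(\nu))^t.$$
Here $\mathsf M$ is the Mullineux involution, the automorphism of the level one crystal of such $\nu$ that negates residues. (For $e=1$, $w$ is the identity.)
Adding $e\mu$ only inserts adjacent pairs $-+$ into signatures, so it commutes with the crystal operators.
Thus $w$ is an isomorphism from the level one crystal for $\kappa<0$ to the one for $\kappa>0$.

\begin{Prop}\label{Prop:kappa0}
Let $c,c'$ have integral difference and lie in chambers adjacent along $\kappa=0$, with $\kappa<0<\kappa'$. In sizes at most $n$,
applying $w$ to every component intertwines $\tilde e_z$ with $\tilde e_z$ and $\tilde e^\infty_t$ with $\tilde e^\infty_{-t}$. In particular, it preserves supports.
\end{Prop}
\begin{proof}
By Proposition \ref{Prop:wc} we may move $c,c'$ within their chambers. Add to both a large integral vector from the interior of the common face.
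Then the $h_j$ are far apart and in the same order for both parameters. On both sides, every signature is the concatenation of the signatures of the components in order of increasing $h_j$.
So $w$ intertwines the $\tilde e_z$. For singular $\lambda$, Proposition \ref{Prop:asymp} gives $\lambda=\tilde a_\mu\xi$ with last component $e\mu$.
The last component of $w\lambda$ is $(e\mu^t)^t$. The transposed form of the same proposition gives $w\lambda=\tilde a_{\mu^t}w\xi$.
\end{proof}

\subsection{Summary}\label{SS_summary}
Let $\kappa$ be rational and nonzero. After transposing we may assume $\kappa<0$. Apply operators $\tilde e_z$ until $\lambda$ becomes singular.
The number of steps is $p(\lambda)$, and Theorem \ref{Thm:main}(1) then gives $q(\lambda)$, for any number of classes.

If $\kappa$ is not rational, then $q=0$ and \cite{L1} gives the support. The case $\ell=1$ is \cite[Theorem 1.6]{W}.
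If $\kappa=0$, then $H_c$ is the wreath product of a rank one algebra with $\Sym_n$. A generic point of the support of $L(\lambda)$ then has $\sum_j|\lambda^{(j)}|$
free coordinates and zeros elsewhere, where $j$ runs over the labels of the infinite dimensional simple modules in rank one.

\subsection{Example}
Take $\ell=2$, $\kappa=-1/2$ and $(s_1,s_2)=(2,0)$, so that $\theta=(3,2)$. This is not an asymptotic chamber for $n=3$.
With $z=0$, the first rows and the columns $0,\ldots,3$ of $T$ are
$$((1^2),(1)):\ \begin{matrix}1&2&3&4\\4&4&6&6\\5&5&7&7\end{matrix}\qquad\qquad
(\varnothing,(3)):\ \begin{matrix}2&2&4&4\\3&4&5&6\\5&5&7&7\end{matrix}$$
Both bipartitions are singular. The first has $d_1=1$ and no other nonzero $d_r$, so $q=1$. The second is tight, so its simple module is finite dimensional.
This agrees with the example computed by wall-crossing in \cite{L}.

\section{Appendix: proof of Proposition \ref{Prop:SV}}
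We use the monodromy of restriction functors, following the method of \cite{LSA}.

\subsection{Monodromy}
Let $q\geqslant1$, and put
$$W'=G(\ell,1,n-eq)\times\Sym_e^q,\qquad L'=L(\xi)\boxtimes L^A(e)^{\boxtimes q}.$$
The normalizer of $W'$ is $W'\rtimes G(\ell,1,q)$. The second factor permutes and rescales the type $A$ factors, and it acts compatibly on $L'$ because $L^A(e)$ is graded.
Restriction is an equivariant local system on the set of points with stabilizer $W'$ \cite[Section 3.7]{BE}. So
$$V(M)=\Hom(L',\Res^W_{W'}M)$$
is a representation of the braid group $B$ of $G(\ell,1,q)$. This group has the usual generators $X,T_1,\ldots,T_{q-1}$, and its quotient by the relations $T_i^2=1$ is $\Z^q\rtimes\Sym_q$.
We quote two facts that hold for all complex reflection groups and all parameters.
\begin{itemize}
\item[(a)] The functor $V$ sends the simple quotients of $\Ind L'$ to pairwise non-isomorphic irreducible representations of $B$ \cite[Section 3]{LSA}.
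\item[(b)] For parabolic subgroups $W'\subset W''\subset W$, the monodromy of $\Res^W_{W'}$ near a point with stabilizer $W''$ is the monodromy of $\Res^{W''}_{W'}$, applied to $\Res^W_{W''}M$ \cite{GM}.
\end{itemize}

Suppose $W'$ has corank one in $W''$, and let $y$ be a coordinate on $\h^{W'}/\h^{W''}$. The isomorphism of \cite[Theorem 3.2]{BE} sends the Euler element $h''$ of $W''$
to $h'+y\partial_y$ plus a constant, where $h'$ is the Euler element of $W'$. So transport along a rotation of $y$ through the angle $2\pi t$ is, up to a constant factor and orientation,
$\exp(2\pi\sqrt{-1}\,t(h''-h'))$. By adjunction we also have
\begin{equation}\label{eq:V}
V(M)=\Hom(\Ind_{W'}^{W''}L',\Res^W_{W''}M).
\end{equation}

\subsection{The generators}
For $T_i$, let $W''$ merge the $i$th and $(i+1)$st copies of $\Sym_e$ into $\Sym_{2e}$. Then $T_i^2$ is the full rotation, and $\exp(2\pi\sqrt{-1}h')$ is a scalar on $L'$.
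By Section \ref{SS_Heis}, $\Ind(L^A(e)^{\boxtimes2})$ is a direct sum of copies of $L^A(2e)$ and $L^A(e,e)$. Their lowest Euler eigenvalues differ by $2e\kappa\in\Z$.
So $\exp(2\pi\sqrt{-1}h'')$ is a scalar on $\Ind_{W'}^{W''}L'$. By (\ref{eq:V}), $T_i^2$ acts on $V(M)$ by a scalar independent of $M$. We rescale the $T_i$ so that $T_i^2=1$.

For $X$, let $W''$ merge the first copy of $\Sym_e$ with the cyclotomic factor. For any group $G(\ell,1,m)$, let $\zeta$ be the central element acting on $\C^m$ by $\exp(2\pi\sqrt{-1}/\ell)$, and
put $\Theta=\zeta\exp(2\pi\sqrt{-1}h/\ell)$, where $h$ is the Euler element. This operator commutes with the Cherednik algebra. By (\ref{eq:c}), it acts on $L(\lambda)$ by a constant
times $\exp(2\pi\sqrt{-1}\sigma)$, where $\sigma$ is the sum of the residues of the boxes of $\lambda$.

The loop $X$ is the rotation through $2\pi/\ell$, followed by the group element that scales the $e$ coordinates back. The operator $\Theta$ is a scalar on $L(\xi)$, and so is its analogue on $L^A(e)$.
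Hence $X^{\pm1}$ acts on (\ref{eq:V}) as a fixed scalar times the operator induced by $\Theta$ on $A_{(1)}L(\xi)$.

By \cite{BEG}, $[L^A(e)]=\sum_{i=0}^{e-1}(-1)^i[\Delta^A(e-i,1^i)]$. By the Murnaghan--Nakayama rule, $A_{(1)}$ therefore acts on classes of standard modules by adding rim hooks of length $e$, with signs.
Such a hook contains every residue of one class exactly once. So $A_{(1)}L(\xi)$ meets at most $k$ of the summands of Section \ref{SS_hw}.
Thus the eigenvalues of $X$ on $V(M)$ lie in a set of at most $k$ numbers that does not depend on $M$.

\subsection{Completion of the proof}
By Clifford theory, $\Z^q\rtimes\Sym_q$ has at most $|\Part_k(q)|$ irreducible representations with these eigenvalues. Together with (a), this proves part (1).

Let $k=1$, and let $L$ be a simple quotient of $A_\mu L(\xi)$, where $|\mu|=q$. Since $L^A(e\mu)$ is a quotient of $\Ind(L^A(e)^{\boxtimes q})$, the module $L$ is a quotient of $\Ind L'$.
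On the irreducible representation $V(L)$ the group $\Z^q$ acts by a fixed character, so $V(L)$ remains irreducible under the $T_i$.
By adjunction, $L(\xi)\boxtimes L^A(e\mu)\subset\Res L$. By (b), $V(L)$ then contains the nonzero representation
$\Hom(L^A(e)^{\boxtimes q},\Res L^A(e\mu))$ of the $T_i$, and so equals it. Thus $\xi$ and $\mu$ determine $V(L)$, and by (a) they determine $L$. This proves part (2). \qed

\end{document}
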